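\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\oo}{\mathbb O}
\newcommand{\sph}{\mathbb S}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\Pol}{\mathsf P}
\newcommand{\per}{\operatorname{per}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bs}{{$\scriptscriptstyle\blacksquare$}}

\begin{document}

\title[Spherical expansions and periods]{Spherical expansions and periods of slice Fueter-regular functions}
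\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. Ghiloni proved that slice Fueter-regular functions over the octonions are slice functions whose stem functions solve a Vekua system, and he expanded them in Taylor and Laurent series at real points. He asked for expansions with polynomial and rational terms around an arbitrary sphere $\sph_y$, and conjectured a substantially affirmative answer.

We prove Taylor and Laurent expansions at every centre, on optimal Cassini domains, for a family of Vekua systems depending on a real parameter $\mu>0$. Slice Fueter-regularity is the case $\mu=1$. The Taylor half of the question has a positive answer and the Laurent half a negative one: two transcendental terms must be added, and two suffice. The obstruction is a period map. For integer $\mu$, it identifies the cokernel of the Fueter-Sce map on any circular domain with a first cohomology group. For every $\mu>0$ and every circular domain, we determine which solutions are limits of rational solutions.
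\end{abstract}

\maketitle

\section{Introduction}

In \cite{Gh}, R. Ghiloni showed that the slice Fueter-regular functions of M. Jin, G. Ren and I.~Sabadini \cite{JRS} are ordinary slice functions, whose stem functions $(F_1,F_2)$ are characterized by the case $\mu=1$ of the Vekua system
\begin{equation}\label{eq:vekua}
\frac{\partial F_1}{\partial t}-\frac{\partial F_2}{\partial r}=\frac{2\mu}{r}F_2,
\qquad
\frac{\partial F_1}{\partial r}+\frac{\partial F_2}{\partial t}=0.
\end{equation}
He deduced Cauchy formulas, a version of the Maximum Modulus Principle, and Taylor and Laurent expansions on balls and shells with real centre \cite[Theorems 25 and 31]{Gh}. (We follow the numbering of the arXiv version.) His Question 34 concerns a non-real centre $y$. It asks for a series of slice Fueter-regular polynomials near the sphere $\sph_y$ (Assertion 35), and for a series of slice Fueter-regular polynomials and rational functions when $\sph_y$ is singular (Assertion 36). His Question 51 asks which other Vekua systems lead to a comparable theory.

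Our purpose is to prove the expansion theorem for every centre and every real $\mu>0$, and to decide exactly when its terms can be taken rational. Theorem \ref{thm:main} gives the expansions, with explicit bases, unique coefficients and optimal domains of convergence. Theorems \ref{thm:exact} and \ref{thm:runge} describe the obstruction to rationality on an arbitrary circular domain. It follows that Assertion 35 is true, while Assertion 36 holds if and only if two octonionic periods vanish, which they need not do.

Spherical series were introduced for slice regular functions by C. Stoppato \cite{St}; see \cite{GPS} for alternative algebras. The work closest to ours is that of F. Colombo, A. De Martino and I.~Sabadini \cite{CDS}. They obtain quaternionic Taylor and Laurent series at a non-real centre by applying the Fueter map to spherical series. This covers, for $\mu=1$, the functions having a single-valued Fueter primitive. The inversion of the Fueter map is studied in \cite{CSS11,CPSS}, and A.~Perotti \cite[Theorem 3]{Pe} proves its surjectivity when the underlying planar set has simply connected components. Together, \cite{CDS} and \cite{Pe} give the quaternionic Taylor expansion for $\mu=1$. Our results show that this method misses some solutions on every punctured neighborhood of a non-real sphere. On balls, an isomorphism between slice monogenic and axially monogenic functions in all dimensions was recently obtained in \cite{HSX}.

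System \eqref{eq:vekua} also belongs to A. Weinstein's axially symmetric potential theory \cite{We}. Away from the axis, its solutions have expansions in the formal powers of L. Bers \cite{Be}. For the associated second order equation, S. Chaabi and S. Rigat \cite{CR} give a decomposition theorem and a Riesz basis. In contrast, our Taylor terms are polynomials, and our domains may cross the axis. Two of our tools, the Cauchy formula and a Poisson integral, are classical in substance; see \cite{We,Da,CSS11}. We prove them in the form we need. Finally, the Maximum Modulus Principle of \cite{Gh} was completed for $\mu=1$ by X. Dou, G. Ren, Z. Zhu and T. Yang \cite{DRZY}. We extend it to all $\mu>0$.

\subsection{Structure of the paper}
The rest of this section fixes definitions and notations. Section~\ref{sec:results} states the results and Section \ref{sec:proofs} proves them. Section \ref{sec:final} discusses the range of $\mu$ and other algebras.

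\subsection{Slice functions over $\oo$}
We refer to \cite{GP}. Let $\sph$ be the $6$-sphere of imaginary units of the octonion algebra $\oo$. Let $D\subset\C$ be a non-empty open set that is \emph{symmetric}, i.e. invariant under conjugation. Write $z=t+ir$ and put
\[
\Omega_D:=\{t+rI: t+ir\in D,\ I\in\sph\},\qquad D^+:=D\cap\{r>0\}.
\]
The set $\Omega_D$ is connected if and only if $D^+$ is. A \emph{stem function} is a map $F=F_1+iF_2:D\to\oo\otimes\C$ with $F(\bar z)=\overline{F(z)}$, the bar acting on the factor $\C$. It induces the \emph{slice function} $f=\I(F)$ given by $f(t+rI)=F_1(z)+IF_2(z)$. We write $\SR(\Omega_D)$ for the slice regular functions, which are those with $F$ holomorphic. If $F$ is $\C$-valued, then $f$ is \emph{slice preserving}, and $f(x)a$ is induced by $Fa$ for each $a\in\oo$. In this case we use the same symbol for $f$ and $F$. Locally uniform convergence of slice functions is equivalent to that of their stem functions.

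\subsection{$\mu$-regular functions}
\emph{Fix a real number $\mu>0$.} For a function $W$ on $D$, put
\[
W^*(z):=W(\bar z),\qquad LW:=\frac{\partial W}{\partial\bar z}-\mu\,\frac{W-W^*}{z-\bar z}.
\]
For a stem function $F$, system \eqref{eq:vekua} is the equation $LF=0$.

\begin{defn}
A slice function $f=\I(F)$ on $\Omega_D$ is \emph{$\mu$-regular} if $F$ is continuous on $D$, is of class $\mathscr C^1$ on $D\setminus\R$, and satisfies $LF=0$ there. We denote by $\M_\mu(\Omega_D)$ the space of these functions. \bs
\end{defn}

Such functions are real analytic by Theorem \ref{thm:cauchy} below. Hence, by \cite[Theorems 1--3]{Gh}, the $1$-regular functions are exactly the slice Fueter-regular ones.

\subsection{Notations}
\emph{Fix $y\in\oo$.} Let $\alpha:=\mathrm{Re}(y)$, $\beta:=|\mathrm{Im}(y)|$, $\eta:=\alpha+i\beta$ and $\sph_y:=\alpha+\beta\sph$. For $w$ in $\C$ or in $\oo$, put
\[
\Delta_y(w):=(w-\alpha)^2+\beta^2,\qquad \delta(w):=|\Delta_y(w)|^{1/2},\qquad e_{2k+\epsilon}(w):=(w-\alpha)^\epsilon\Delta_y(w)^k,
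\]
where $k\in\Z$ and $\epsilon\in\{0,1\}$. The \emph{Cassini balls} and \emph{shells} are
\[
U(R):=\{x\in\oo:\delta(x)<R\},\qquad U(R_1,R_2):=\{x\in\oo:R_1<\delta(x)<R_2\}.
\]
In particular $U(0,R)=U(R)\setminus\sph_y$. In the plane we put $B_\rho:=\{\delta<\rho\}$, $E_\rho:=\{\delta>\rho\}$ and $\Gamma_\rho:=\partial B_\rho$, positively oriented. When integrating over $\Gamma_\rho$ we always take $\rho\neq\beta$, so that this curve is smooth. A bounded symmetric open set with piecewise smooth boundary is called \emph{admissible}. Finally, $(a)_n:=a(a+1)\cdots(a+n-1)$ and
\[
c_\mu:=\mu\int_0^1s^\mu(1-s)^{\mu-1}ds=\frac{\Gamma(\mu+1)^2}{\Gamma(2\mu+1)},\qquad d\sigma(\xi):=|\xi-\bar\xi|^{2\mu}\,\frac{d\xi}{2\pi i}.
\]

\section{The results}\label{sec:results}

\subsection{Planar Borel-Pompeiu and Cauchy formulas}\label{sub:cauchy}
For $z,\xi\in\C$ with $\xi\notin\{z,\bar z\}$, define
\[
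K(z,\xi):=\mu\int_0^1\frac{(\bar\xi-\bar z)\,s^\mu(1-s)^{\mu-1}}{\big(s|\xi-z|^2+(1-s)|\bar\xi-z|^2\big)^{\mu+1}}\,ds.
\]

\begin{thm}\label{thm:cauchy}
Let $F$ be a continuous stem function on $D$, of class $\mathscr C^1$ on $D\setminus\R$, with $LF$ locally bounded on $D$. Let $Y$ be admissible with $\cl(Y)\subset D$. Then, for $z\in Y$,
\begin{equation}\label{eq:BP}
F(z)=\int_{\partial Y}K(z,\xi)F(\xi)\,d\sigma(\xi)-\frac1\pi\int_YK(z,\xi)\,LF(\xi)\,|\xi-\bar\xi|^{2\mu}\,dA(\xi),
\end{equation}
where $dA$ is the area element. Moreover, $\mu$-regular functions are real analytic, and their locally uniform limits are $\mu$-regular.
\end{thm}

If the contributions of $\xi$ and $\bar\xi$ in \eqref{eq:BP} are added, the integrands induce $\mu$-regular functions. Thus \eqref{eq:BP} is a curve-plane formula of the kind sought in \cite[Question 21]{Gh}, with arc length and area as measures.

\subsection{Taylor and Laurent expansions}\label{sub:exp}
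For $n\geq0$, define the slice preserving polynomials
\[
H_n(x):=\sum_{j=0}^n\frac{(\mu+1)_j\,(\mu)_{n-j}}{j!\,(n-j)!}\,x^j\bar x^{\,n-j},
\qquad
P_n(x):=\sum_{l=0}^{\lfloor n/2\rfloor}\binom{\mu+\lfloor n/2\rfloor}{l}\beta^{2l}H_{n-2l}(x-\alpha).
\]

\begin{lem}\label{lem:PQ}
Each $P_n$ is $\mu$-regular and has degree $n$. For each $n\geq0$ there is a unique slice preserving $Q_n\in\M_\mu(\oo\setminus\sph_y)$ such that
\begin{equation}\label{eq:Qaxis}
Q_n(t)=e_{-n-1}(t)\,\Delta_y(t)^{-\mu}\quad\text{for } t\in\R\setminus\sph_y.
\end{equation}
It is $O(|x|^{-2\mu-1})$ at infinity, and it is given by
\begin{gather}
Q_0(z)=-\frac{K(z,\eta)+K(z,\bar\eta)}{2c_\mu},\qquad Q_1(z)=\frac{K(z,\bar\eta)-K(z,\eta)}{2i\beta c_\mu},\label{eq:Q01}\\
Q_{2k+\epsilon}=\frac{(-1)^k}{(\mu+1)_k}\Big(\frac1{2\beta}\frac{\partial}{\partial\beta}\Big)^kQ_\epsilon,\label{eq:Qn}
\end{gather}
understood as limits if $\beta=0$.
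\end{lem}

We can now state the expansion theorem.

\begin{thm}\label{thm:main}
Let $\mu>0$, $y\in\oo$ and $0\leq R_1<R_2\leq+\infty$.
\begin{enumerate}
\item Every $f=\I(F)\in\M_\mu(U(R_1,R_2))$ has a unique expansion
\begin{equation}\label{eq:laurent}
f(x)=\sum_{n\geq0}P_n(x)a_n+\sum_{n\geq0}Q_n(x)b_n,\qquad a_n,b_n\in\oo,
\end{equation}
in which both series converge uniformly on compact subsets of $U(R_1,R_2)$. For $R_1<\rho<R_2$,
\begin{equation}\label{eq:coeff}
a_n=c_\mu\int_{\Gamma_\rho}Q_nF\,d\sigma,\qquad b_n=c_\mu\int_{\Gamma_\rho}P_nF\,d\sigma.
\end{equation}
\item The sequences that occur in \eqref{eq:laurent} are exactly those with
\begin{equation}\label{eq:hadamard}
\limsup_{n}|a_n|^{1/n}\leq R_2^{-1},\qquad\limsup_{n}|b_n|^{1/n}\leq R_1.
\end{equation}
Under these conditions the two series converge absolutely and locally uniformly on $U(R_2)$ and on $U(R_1,+\infty)$, respectively.
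\item Every $f\in\M_\mu(U(R))$ has a unique locally uniformly convergent expansion $f=\sum_{n\geq0}P_na_n$ on $U(R)$. The number $1/\limsup_n|a_n|^{1/n}$ is the radius of the largest Cassini ball to which $f$ extends $\mu$-regularly.
\end{enumerate}
\end{thm}

\subsection{Periods and the Fueter-Sce map}\label{sub:per}
In this subsection \emph{$\mu=m$ is a positive integer}. For $g=\I(G)\in\SR(\Omega_D)$, let $\tau g$ be the slice function induced by
\begin{equation}\label{eq:tau}
\tau G(z):=\frac1{2\pi i}\oint\frac{G(w)\,dw}{(w-z)^{m+1}(w-\bar z)^m},
\end{equation}
where the contour bounds a small neighborhood of $\{z,\bar z\}$. Up to a constant, this is the Fueter-Sce map of $\R^{2m+2}$ in the integral form of \cite{CSS10}. For $m=1$, it is $-\frac14$ times the Laplacian along the quaternionic slices.

Let $\Pol_m\simeq\oo^{2m}$ be the space of polynomials in $w$ of degree less than $2m$ with coefficients in $\oo$. To $f=\I(F)\in\M_m(\Omega_D)$ we attach the $\Pol_m$-valued $1$-form
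\[
\omega_F:=(w-z)^{m-1}(w-\bar z)^mF(z)\,dz+(w-z)^m(w-\bar z)^{m-1}F(\bar z)\,d\bar z.
\]
For $m=1$, its two coefficients are constant multiples of
\begin{equation}\label{eq:twoforms}
F_1\,dt-F_2\,dr\qquad\text{and}\qquad(tF_1+rF_2)\,dt+(rF_1-tF_2)\,dr.
\end{equation}

\begin{thm}\label{thm:exact}
Let $\Omega_D$ be connected. The form $\omega_F$ is closed. If $\per(f)$ denotes its de Rham class on $D^+$, then the sequence
\[
0\longrightarrow\Pol_m\longrightarrow\SR(\Omega_D)\xrightarrow{\ \tau\ }\M_m(\Omega_D)\xrightarrow{\ \per\ }H^1(D^+;\Pol_m)\longrightarrow0
\]
is exact. In particular, $\tau$ is surjective if and only if $D^+$ is simply connected.
\end{thm}

\subsection{Rational approximation}\label{sub:rat}
A function on $\Omega_D$ is \emph{rational} if its components are rational functions of the eight real coordinates. Let $\widehat D$ be the union of the polynomial hulls of the compact subsets of $D$, that is, $D$ with its holes filled in.

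\begin{thm}\label{thm:runge}
Let $\Omega_D$ be connected and let $f\in\M_\mu(\Omega_D)$.
\begin{enumerate}
\item If $\mu\in\N$, then $f$ is a locally uniform limit of rational elements of $\M_\mu(\Omega_D)$ if and only if $\per(f)=0$.
\item If $\mu\notin\N$, then $f$ is such a limit if and only if it extends $\mu$-regularly to $\Omega_{\widehat D}$. In that case it is a limit of $\mu$-regular polynomials.
\end{enumerate}
\end{thm}

For $\mu\notin\N$, therefore, the series \eqref{eq:laurent} can be replaced by a series of rational solutions only if all the $b_n$ vanish. For $\mu=m\in\N$, only finitely many transcendental terms are needed. Put $T_n:=\tau e_{-n-1}$ for $n\geq0$. This is a rational $m$-regular function on $\oo\setminus\sph_y$, of degree $-(n+2m+1)$.

\begin{cor}\label{cor:laurent}
Let $\mu=m\in\N$ and $0\leq R_1<\min\{\beta,R_2\}$. Every $f\in\M_m(U(R_1,R_2))$ has a locally uniformly convergent expansion
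\[
f=\sum_{n\geq0}P_na'_n+\sum_{n\geq0}T_nb'_n+\sum_{n=0}^{2m-1}Q_n\lambda_n
\]
with coefficients in $\oo$. The map $(\lambda_0,\ldots,\lambda_{2m-1})\mapsto\per(\sum_{n<2m} Q_n\lambda_n)$ is an isomorphism from $\oo^{2m}$ onto the cohomology group of Theorem \ref{thm:exact}. Thus the $\lambda_n$ are determined by $f$, and they all vanish if and only if $\per(f)=0$.
\end{cor}

\begin{cor}\label{cor:answer}
Let $y\notin\R$. Assertion 35 of \cite{Gh} is true. Assertion 36 of \cite{Gh} holds for a slice Fueter-regular function $\I(F)$ on a punctured neighborhood of $\sph_y$ if and only if both forms \eqref{eq:twoforms} have zero integral along a small circle around $\eta$. Every pair of octonions occurs as the pair of these integrals.
\end{cor}

\begin{example}\label{ex:counter}
Let $\mu=1$ and $y=i$. Formula \eqref{eq:Q01} gives
\[
Q_0(z)=-\frac{\partial}{\partial z}\left(\frac1{2r}\log\frac{|z+i|}{|z-i|}\right),\qquad Q_0(t)=\frac t{(1+t^2)^2}.
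\]
This function is slice Fueter-regular on $\oo\setminus\sph$. By \eqref{eq:moment} below, the integral of $\omega_{Q_0}$ around $i$ is $-\pi$. Hence on no punctured neighborhood of $\sph$ is $Q_0$ a locally uniform limit of rational slice Fueter-regular functions, whatever their degrees. Fueter primitives of kernels of this type were computed in \cite{CSS11,CPSS}. Here the local primitive is $-\arctan x$, which is multivalued around $\sph$. \bs
\end{example}

\subsection{Maximum Modulus Principle}\label{sub:mmp}
For $\mu=1$, the next result is due to \cite{DRZY}.

\begin{thm}\label{thm:mmp}
Let $\Omega_D$ be connected and $f\in\M_\mu(\Omega_D)$. If $|f|$ has a local maximum, then $f$ is constant.
\end{thm}

\section{The proofs}\label{sec:proofs}

The operator $L$ acts separately on the eight complex components of a stem function. We may therefore work with the complex vector space $\V(D)$ of continuous functions $W:D\to\C$ that are of class $\mathscr C^1$ and satisfy $LW=0$ on $D\setminus\R$. We call its elements \emph{solutions}. If $W$ is a solution, then so is $\frac12(W+\overline{W^*})$, which is a stem function. We call this operation \emph{symmetrization}. It also preserves holomorphic functions.

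\subsection*{Proofs of Section \ref{sub:cauchy}}

\begin{lem}\label{lem:K}
The kernel $K$ is real analytic, it satisfies $K(\xi,z)=-K(z,\xi)$ and $K(\bar z,\bar\xi)=\overline{K(z,\xi)}$, and it is a solution in each variable. If $z$ or $\xi$ is real, then
\begin{equation}\label{eq:Kreal}
K(z,\xi)=\frac{c_\mu}{(\xi-z)|\xi-z|^{2\mu}}.
\end{equation}
\end{lem}

\begin{proof}
Only the differential equation needs proof, and by antisymmetry it suffices to treat the variable $z$. Let $h:=s|\xi-z|^2+(1-s)|\bar\xi-z|^2$. Then
\[
(\bar\xi-\bar z)\,\partial_{\bar z}h=-h-(1-s)(\bar\xi-z)(\bar\xi-\xi),\qquad\partial_sh=(z-\bar z)(\xi-\bar\xi).
\]
Consequently,
\[
(z-\bar z)\,\partial_{\bar z}\big((\bar\xi-\bar z)h^{-\mu-1}\big)=\mu(z-\bar z)h^{-\mu-1}+(1-s)(\bar\xi-z)\,\partial_s(h^{-\mu-1}).
\]
Multiply by $\mu s^\mu(1-s)^{\mu-1}$, integrate in $s$, and integrate the last term by parts. This gives
\[
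(z-\bar z)\,\partial_{\bar z}K=\mu^2\int_0^1\big((\bar\xi-\bar z)s^\mu(1-s)^{\mu-1}-(\bar\xi-z)s^{\mu-1}(1-s)^\mu\big)h^{-\mu-1}ds.
\]
Replacing $s$ by $1-s$ in the second summand shows that the right side is $\mu(K(z,\xi)-K(\bar z,\xi))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
Let $V,W$ be complex-valued functions with the smoothness and boundedness properties of the statement. Off the real axis,
\[
\partial_{\bar\xi}\big(|\xi-\bar\xi|^{2\mu}VW\big)=|\xi-\bar\xi|^{2\mu}\Big(V\,LW+W\,LV-\mu\,\frac{VW^*+V^*W}{\xi-\bar\xi}\Big).
\]
The last term is odd under $\xi\mapsto\bar\xi$, so it has zero integral on symmetric sets. Apply Stokes' theorem on $Y\cap\{|\mathrm{Im}\,\xi|>\varepsilon\}$. The horizontal boundary segments contribute $O(\varepsilon^{2\mu})$. Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:green}
\int_{\partial Y}VW\,d\sigma=\frac1\pi\int_Y(V\,LW+W\,LV)\,|\xi-\bar\xi|^{2\mu}dA.
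\end{equation}
We use this with $V=K(z,\cdot)$, after removing from $Y$ the discs of radius $\varepsilon$ centred at $z$ and $\bar z$.

Suppose $z\notin\R$, and put $a:=|\xi-z|^2$ and $b:=|\bar\xi-z|^2$. The substitution $u=b(1-s)/(as)$ gives
\[
K(z,\xi)=\frac{\kappa(a/b)}{(\xi-z)\,b^\mu},\qquad\kappa(v):=\mu\int_0^\infty\frac{u^{\mu-1}\,du}{(1+u)^{\mu+1}(1+vu)^\mu}.
\]
We have $\kappa(v)\to1$ as $v\to0$, and $\kappa(v)=O(v^{-\nu})$ as $v\to\infty$ for each $\nu\in(0,\mu)$. So $(\xi-z)K(z,\xi)|\xi-\bar\xi|^{2\mu}\to1$ as $\xi\to z$, while $K(z,\xi)=O(|\xi-\bar z|^{-1/2})$ as $\xi\to\bar z$. The integrals over the two small circles therefore tend to $W(z)$ and $0$, and the area integral converges.

If $z\in\R$, there is one circle. By \eqref{eq:Kreal}, the integral over it is
\begin{equation}\label{eq:mean}
\frac{c_\mu}{2\pi}\int_0^{2\pi}|2\sin\theta|^{2\mu}\,W(z+\varepsilon e^{i\theta})\,d\theta.
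\end{equation}
This weight has total mass $1$, so the limit is again $W(z)$. The area integrand is $O(|\xi-z|^{-1})$. This proves \eqref{eq:BP} for each component.

For solutions the area term is absent. By Lemma \ref{lem:K}, solutions are then real analytic, and $\V(D)$ is closed under locally uniform limits. A real analytic stem function induces a real analytic slice function \cite[Proposition 7]{GP}.
\end{proof}

\subsection*{Proofs of Section \ref{sub:exp}}
The idea is to expand $K(z,\xi)$ for real $\xi$, where it is elementary, and then to continue the expansion off the axis. The next two lemmas make this continuation possible.

\begin{lem}\label{lem:unique}
If $D$ is connected and $W\in\V(D)$ vanishes on an interval of $D\cap\R$, then $W=0$.
\end{lem}

\begin{proof}
Otherwise, near a point of the interval, $W=r^NV$ with $N\geq1$ and $V$ real analytic and not identically zero on $\R$. Comparing the coefficients of $r^N$ in $(z-\bar z)\partial_{\bar z}W=\mu(W-W^*)$ gives $-NV=\mu(1-(-1)^N)V$ on $\R$. This is impossible, since $\mu>0$.
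\end{proof}

\begin{lem}\label{lem:estimate}
Let $O\subset\C$ be a bounded, symmetric, simply connected domain, and let $X\subset O$ be compact. There are a compact set $X'\subset O$ and a constant $M$ with the following property. If $W\in\V(O)$ and a holomorphic function $q$ on $O$ agree on $O\cap\R$, then $\max_X|W|\leq M\max_{X'}|q|$.
\end{lem}

\begin{proof}
Let $\varphi$ be a conformal map from the unit disc onto $O$ with $\varphi(0)\in\R$ and $\varphi'(0)>0$. It commutes with conjugation. Near $\varphi(0)$ we have the Poisson formula
\begin{equation}\label{eq:poisson}
W(z)=\frac\mu{c_\mu}\int_0^1q\big(vz+(1-v)\bar z\big)\,v^\mu(1-v)^{\mu-1}dv.
\end{equation}
Indeed, the right side equals $q$ on $\R$. Applying $(z-\bar z)\partial_{\bar z}$ to it replaces $q(\cdots)$ by $(1-v)\,\partial_v\big(q(\cdots)\big)$, and an integration by parts shows that it is a solution. Now apply Lemma \ref{lem:unique}.

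The divided difference $[u,u']:=(\varphi(u)-\varphi(u'))/(u-u')$ is holomorphic and zero-free on the bidisc. We define its powers by the logarithm that is real at the origin. Let $z=\varphi(u)$ and $u_s:=su+(1-s)\bar u$. For small $u$, Cauchy's theorem allows us to replace the segment $[0,1]$ in \eqref{eq:poisson} by the nearby path $v=s[u_s,\bar u]/[u,\bar u]$. Along this path,
\[
vz+(1-v)\bar z=\varphi(u_s),\qquad1-v=(1-s)\frac{[u,u_s]}{[u,\bar u]},\qquad dv=\frac{\varphi'(u_s)}{[u,\bar u]}\,ds.
\]
We obtain
\[
W(\varphi(u))=\frac\mu{c_\mu}\int_0^1q(\varphi(u_s))\,\frac{[u_s,\bar u]^\mu\,[u,u_s]^{\mu-1}\,\varphi'(u_s)}{[u,\bar u]^{2\mu}}\,s^\mu(1-s)^{\mu-1}ds.
\]
Both sides are real analytic on the whole disc, so they agree there. Since $|u_s|\leq|u|$, we can take for $X'$ the image of a closed disc centred at $0$ and containing $\varphi^{-1}(X)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:PQ}]
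For $|z|<|w|$,
\begin{equation}\label{eq:genH}
(1-z/w)^{-\mu-1}(1-\bar z/w)^{-\mu}=\sum_{n\geq0}H_n(z)w^{-n}.
\end{equation}
Direct differentiation shows that the left side is a solution in $z$. Hence so are the $H_n$ and, by real translation, the $P_n$. The degree of $P_n$ is $n$, because $H_n(1)>0$.

By Lemma \ref{lem:K}, the functions \eqref{eq:Q01} are stem functions and solutions on $\C\setminus\{\eta,\bar\eta\}$. They are even and real analytic in $\beta$, also at $\beta=0$. So \eqref{eq:Qn} makes sense for all $\beta\geq0$ and defines solutions. Formula \eqref{eq:Kreal} gives \eqref{eq:Qaxis} for $n=0,1$, and differentiation gives it for all $n$. The kernel $K(z,\xi)$ and each of its derivatives in $\xi,\bar\xi$ are $O(|z|^{-2\mu-1})$ at infinity, locally uniformly in $\xi$. This gives the decay. Uniqueness follows from Lemma \ref{lem:unique}.
\end{proof}

\begin{lem}\label{lem:expansion}
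Let $\rho>0$. The sequence $\rho^{-n}P_n$ is uniformly bounded on compact subsets of $B_\rho$, and the sequence $\rho^nQ_n$ is uniformly bounded on compact subsets of $E_\rho$. Moreover,
\begin{equation}\label{eq:Kexp}
K(z,\xi)=c_\mu\sum_{n\geq0}P_n(z)Q_n(\xi)\qquad\text{whenever }\delta(z)<\delta(\xi),
\end{equation}
with absolute and locally uniform convergence.
\end{lem}

\begin{proof}
We may assume $\rho\ne\beta$, by a small change of $\rho$. Let $z\in B_\rho$ and $\Delta_z(w):=(w-z)(w-\bar z)$. By the minimum modulus principle, every component of $B_\rho$ contains $\eta$ or $\bar\eta$. So a path in $B_\rho$ joins $z$ to one of these points, and the conjugate path joins $\bar z$ to the other. It follows that $\Delta_y/\Delta_z$ has a holomorphic logarithm near $\cl(E_\rho)\cup\{\infty\}$, vanishing at infinity. Using this branch, put
\[
\Phi_z(w):=\frac1{w-z}\left(\frac{\Delta_y(w)}{\Delta_z(w)}\right)^\mu.
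\]
Let $k:=\lfloor n/2\rfloor$. By \eqref{eq:genH}, near infinity,
\[
e_n(w)\Phi_z(w)=(w-\alpha)^n\Big(1+\frac{\beta^2}{(w-\alpha)^2}\Big)^{\mu+k}\sum_{j\geq0}\frac{H_j(z-\alpha)}{(w-\alpha)^{j+1}}.
\]
The coefficient of $(w-\alpha)^{-1}$ is $P_n(z)$. Thus
\begin{equation}\label{eq:Pint}
P_n(z)=\frac1{2\pi i}\int_{\Gamma_\rho}e_n(w)\Phi_z(w)\,dw.
\end{equation}
Since $e_n=O(\rho^n)$ on $\Gamma_\rho$, this proves the bound for $P_n$.

Next, let $\xi\in E_\rho$ be non-real. The function $\delta$ increases when we move horizontally away from the line $t=\alpha$. So $\xi$ is joined to $\bar\xi$ in $E_\rho$ by a symmetric arc made of two horizontal segments and one distant vertical segment. In particular, $E_\rho$ is connected. A thin neighborhood $O\subset E_\rho$ of this arc is symmetric and simply connected. If $\xi$ is real, let $O$ be a small disc centred at $\xi$. On $O$, the function $\Delta_y^{-\mu}$ has a holomorphic branch that is positive on the interval $O\cap\R$. Lemma \ref{lem:estimate} applies to $W=Q_n$ and $q=e_{-n-1}\Delta_y^{-\mu}$. It gives $Q_n=O(\rho^{-n})$ near $\xi$, which proves the second bound.

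Using the bounds with two radii between $\delta(z)$ and $\delta(\xi)$, we see that the series in \eqref{eq:Kexp} converges geometrically. To identify its sum, note that
\begin{equation}\label{eq:geom}
\frac1{w-v}=\frac{(w-\alpha)+(v-\alpha)}{\Delta_y(w)-\Delta_y(v)}=\sum_{n\geq0}e_n(v)\,e_{-n-1}(w)\qquad\text{if }\delta(v)<\delta(w).
\end{equation}
The classical Cauchy formula on $E_\rho$, together with \eqref{eq:Pint} and \eqref{eq:geom}, gives $\Phi_z=\sum_nP_n(z)e_{-n-1}$ on $E_\rho$. For large real $t$, equations \eqref{eq:Kreal} and \eqref{eq:Qaxis} now yield
\[
K(z,t)=c_\mu\,\Delta_y(t)^{-\mu}\,\Phi_z(t)=c_\mu\sum_{n\geq0}P_n(z)Q_n(t).
\]
As functions of $\xi$, both sides of \eqref{eq:Kexp} belong to $\V(E_\rho)$. They coincide by Lemma \ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\langle V,W\rangle:=c_\mu\int_{\Gamma_\rho}VW\,d\sigma$. For solutions on a shell, \eqref{eq:green} shows that this does not depend on $\rho$. Conjugation reverses the orientation of $\Gamma_\rho$, so $\langle V,W\rangle$ is real if $V$ and $W$ are stem functions. Thus \eqref{eq:coeff} defines elements of $\oo$.

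Let $R_1<\rho_1<\delta(z)<\rho_2<R_2$. By \eqref{eq:BP} and the antisymmetry of $K$,
\[
F(z)=\int_{\Gamma_{\rho_2}}K(z,\xi)F(\xi)\,d\sigma(\xi)+\int_{\Gamma_{\rho_1}}K(\xi,z)F(\xi)\,d\sigma(\xi).
\]
Inserting \eqref{eq:Kexp} in both integrals gives \eqref{eq:laurent}. The bounds of Lemma \ref{lem:expansion}, applied in \eqref{eq:coeff} with $\rho$ close to $R_2$ or to $R_1$, give \eqref{eq:hadamard}. Conversely, under \eqref{eq:hadamard} the same bounds give the convergence stated in (2), and the sums are $\mu$-regular by Theorem \ref{thm:cauchy}.

For uniqueness it suffices to prove that
\begin{equation}\label{eq:biorth}
\langle P_k,P_n\rangle=0,\qquad\langle Q_k,Q_n\rangle=0,\qquad\langle P_k,Q_n\rangle=\delta_{kn}.
\end{equation}
The first equality is \eqref{eq:green} on $B_\rho$. The second follows by letting $\rho\to\infty$, since the integral is $O(\rho^{-2\mu-1})$. For the third, apply the expansion just proved to $Q_n$. We get $Q_n=\sum_k\langle P_k,Q_n\rangle Q_k$, and hence, by \eqref{eq:Qaxis},
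\[
e_{-n-1}=\sum_{k\geq0}\langle P_k,Q_n\rangle\,e_{-k-1}
\]
for large real arguments. This series converges uniformly in a complex neighborhood of infinity, where $e_{-k-1}$ vanishes to order exactly $k+1$. Comparing coefficients proves \eqref{eq:biorth}.

If $f$ is $\mu$-regular on $U(R)$, the same argument applies without the inner curve. It gives the unique expansion in (3), with $\limsup|a_n|^{1/n}\leq1/R$. The coefficients do not change when $f$ is extended. Together with (2), this proves the last assertion.
\end{proof}

\subsection*{Proofs of Section \ref{sub:per}}
Let $\mu=m\in\N$. The kernel of \eqref{eq:tau} is a solution in $z$. So $\tau$ maps $\SR(\Omega_D)$ to $\M_m(\Omega_D)$, continuously for locally uniform convergence. Taking a large circle as contour and using \eqref{eq:Pint}, we find
\begin{equation}\label{eq:taue}
\tau e_n=0\quad(0\leq n<2m),\qquad\tau e_{n+2m}=P_n\quad(n\geq0).
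\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Cover $D$ by sets $N_j\subset D$ of the form $B_\rho$, with varying centres, where either $\beta=0$ or $\rho<\beta$. Each $N_j^+$ is connected and simply connected. By Theorem \ref{thm:main}(3) and \eqref{eq:taue}, every $m$-regular function on $\Omega_{N_j}$ lies in the image of $\tau$: a preimage of $\sum P_na_n$ is $\sum e_{n+2m}a_n$.

For a holomorphic stem function $G$, consider its Hermite interpolation polynomial at $z$ and $\bar z$,
\[
\Pi^G_z(w):=\frac1{2\pi i}\oint\Big(1-\frac{\Delta_z(w)^m}{\Delta_z(v)^m}\Big)\frac{G(v)}{v-w}\,dv\ \in\Pol_m,
\]
with the contour of \eqref{eq:tau}. It satisfies $\Pi^G_{\bar z}=\Pi^G_z$ and $\Pi^G_z(z)=G(z)$. Also $\Pi^p_z=p$ for $p\in\Pol_m$. Since
\[
\partial_z\frac{\Delta_z(w)^m}{\Delta_z(v)^m}=m\,\frac{\Delta_z(w)^m}{\Delta_z(v)^m}\,\frac{w-v}{(v-z)(w-z)},
\]
we have $\partial_z\Pi^G_z(w)=m\,\Delta_z(w)^m(w-z)^{-1}\,\tau G(z)$. Exchanging $z$ and $\bar z$ gives the other derivative, so
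\begin{equation}\label{eq:dPi}
d\,\Pi^G=m\,\omega_{\tau G}.
\end{equation}
As $\tau$ is locally onto, every $\omega_F$ is closed. Equation \eqref{eq:dPi} also gives $\per\circ\,\tau=0$.

If $\tau G=0$, then $\Pi^G$ is a constant $p\in\Pol_m$ on the connected set $D^+$, and $G=p$. With \eqref{eq:taue}, this shows that $\ker\tau=\Pol_m$.

Suppose $\per(f)=0$, so that $m\omega_F=d\Theta$ for some $\Theta:D^+\to\Pol_m$. Choose $G_j$ on $N_j$ with $\tau G_j=F$. By \eqref{eq:dPi}, $\Theta-\Pi^{G_j}$ is a constant element of $\Pol_m$ on $N_j^+$. Adding it to $G_j$, we may assume that $\Theta=\Pi^{G_j}$ there. Then $G_j(z)=\Theta_z(z)$ on $N_j^+$. So the $G_j$ agree on overlaps in $D^+$, and hence on all overlaps by symmetry and continuity. They define $G$ on $D$ with $\tau G=F$.

Finally, let $\theta$ be a closed $\Pol_m$-valued $1$-form on $D^+$, with primitives $\Theta_j$ on $N_j^+$. The differences $p_{jk}:=\Theta_j-\Theta_k$ are locally constant. Small half-discs being connected, they extend by reflection to locally constant $\Pol_m$-valued functions on $N_j\cap N_k$. Evaluating these polynomials at $w=z$ gives an additive cocycle of holomorphic stem functions. The first Cousin problem is solvable on every open subset of $\C$. After symmetrization, we obtain holomorphic stem functions $G_j$ on $N_j$ with $G_j-G_k=p_{jk}$. The functions $\tau G_j$ glue to the stem function $F$ of some $f\in\M_m(\Omega_D)$. The functions $\Pi^{G_j}-\Theta_j$ glue to a function on $D^+$, whose differential is $m\omega_F-\theta$. Hence $\per(mf)=[\theta]$.

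The last assertion follows because a plane domain is simply connected exactly when its first de Rham group vanishes.
\end{proof}

\subsection*{Proofs of Section \ref{sub:rat}}
A slice function is rational if and only if its stem function is rational in $(t,r)$. In one direction, choose $I\in\sph$ such that a common denominator of $f$ is not identically zero on $\R+\R I$, and recover $F_1,F_2$ from $f(t\pm rI)$. In the other, note that $F_1$ and $F_2/r$ are rational in $(t,r^2)$. We write rational solutions as $W(z,\bar z)$, with $W\in\C(z,\zeta)$.

\begin{lem}\label{lem:poles}
The denominator of a rational solution $W$ is a product of factors of the form $z-\zeta$, $z-a$ and $\zeta-a$, with $a\in\C$. If $\mu\notin\N$, only $z-\zeta$ can occur.
\end{lem}

\begin{proof}
With $W^*(z,\zeta):=W(\zeta,z)$, we have the identities of rational functions
\[
(z-\zeta)\,\partial_\zeta W=\mu(W-W^*)=(z-\zeta)\,\partial_zW^*.
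\]
Let $p$ be an irreducible factor of the denominator, not proportional to $z-\zeta$. Let $N\geq1$ be the larger of the pole orders of $W$ and $W^*$ along $p=0$. Exchanging the variables in $p$ if necessary, we may assume that $W$ has order $N$. The first identity shows that $\partial_\zeta W$ has order at most $N$. So $p$ divides $\partial_\zeta p$, which forces $p=z-a$ up to a constant. The second identity then shows that $W^*$ has order less than $N$. Therefore the non-zero rational function $A(\zeta):=\big((z-a)^NW\big)|_{z=a}$ satisfies $(a-\zeta)A'=\mu A$. It is a multiple of $(a-\zeta)^{-\mu}$, so $\mu\in\N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:runge}]
(1) Let $\mu=m$. If $\per(f)=0$, then $F=\tau G$ by Theorem \ref{thm:exact}. By Runge's theorem and symmetrization, $G$ is a locally uniform limit of rational holomorphic stem functions $G_k$ without poles in $D$. The functions $\tau G_k$ are rational by the residue theorem, and they converge to $F$.

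Periods are continuous under locally uniform limits. For the converse it is thus enough to show that $\int_\gamma\omega_W=0$ for every rational solution $W$ and every loop $\gamma$ in $D^+$. By Lemma~\ref{lem:poles}, $W$ and $W^*$ are holomorphic on $Z^+\times Z^-$, where $Z^+$ is the upper half-plane minus a finite set and $Z^-$ is its conjugate. After a small deformation, $\gamma$ lies in $Z^+$. The form $\omega_W$ is the restriction to $\zeta=\bar z$ of the holomorphic form
\[
(w-z)^{m-1}(w-\zeta)^m\,W\,dz+(w-z)^m(w-\zeta)^{m-1}\,W^*\,d\zeta,
\]
which is closed because $\omega_W$ is. In $Z^+\times Z^-$, the loop $(\gamma,\bar\gamma)$ is homologous to the sum of $\gamma\times\{\zeta_0\}$ and $\{z_0\}\times\bar\gamma$, for any $(z_0,\zeta_0)$. The integral over the first of these loops is
\[
(w-\zeta_0)^m\int_\gamma(w-z)^{m-1}W(z,\zeta_0)\,dz.
\]
This polynomial in $w$ does not depend on $\zeta_0\in Z^-$, since the form is closed and $Z^-$ is connected. It also vanishes at $w=\zeta_0$. Hence it is zero. The same argument applies to the second loop.

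(2) Exhaust $D$ by symmetric compact sets with smooth boundary, each contained in the interior of the next. Let $X_j$ be their polynomial hulls. The interiors of the $X_j$ are admissible and exhaust $\widehat D$. Moreover, $\partial X_j\subset D$ and $\C\setminus X_j$ is connected.

By Lemma \ref{lem:poles}, a rational solution on $D$ is a polynomial divided by a power of $z-\bar z$. If $D$ meets $\R$, continuity forces it to be a polynomial. If $D$ does not meet $\R$, neither does $\widehat D$. In both cases it belongs to $\V(\widehat D)$. By \eqref{eq:BP} on $X_j$, a sequence of such solutions that converges locally uniformly on $D$ does so on $\widehat D$. Its limit therefore extends.

Conversely, let $W\in\V(\widehat D)$, and let $\nu$ be a complex measure on $X_j$ annihilating all the $P_n$. The function $\xi\mapsto\int K(z,\xi)\,d\nu(z)$ is real analytic on $\C\setminus X_j$. It vanishes for large $\xi$ by \eqref{eq:Kexp}, and hence identically. Formula \eqref{eq:BP} on $X_{j+1}$ then gives $\int W\,d\nu=0$. By the Hahn-Banach theorem, $W$ is a uniform limit on $X_j$ of linear combinations of the $P_n$. Applying this to the components of $F$ and symmetrizing completes the proof.
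\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:laurent}]
We first check the degree of $T_n$. Move the contour in \eqref{eq:tau} so that it surrounds $\eta$ and $\bar\eta$, and expand the kernel in powers of $w-\alpha$ for large $z$. The integral $\oint e_{-n-1}(w)(w-\alpha)^jdw$ vanishes for $j<n$ and equals $2\pi i$ for $j=n$. So the leading homogeneous part of $T_n$ has degree $-(n+2m+1)$.

Let $D:=\{R_1<\delta<R_2\}\subset\C$. The polynomial $\Delta_y$ maps the upper half-plane conformally onto $\C\setminus[\beta^2,\infty)$. Hence $D^+$ deformation retracts onto the upper component $\gamma$ of $\Gamma_\rho$, for $R_1<\rho<\min\{\beta,R_2\}$. Integration along $\gamma$ identifies $H^1(D^+;\Pol_m)$ with $\Pol_m$.

Let $W:=\sum_{n<2m}Q_n\lambda_n$. The coefficients of $\omega_W$ are $O(|z|^{-2})$ at infinity. Deforming $\gamma$ into the boundary of a large half-disc and using \eqref{eq:Qaxis}, we get
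\begin{equation}\label{eq:moment}
\int_\gamma\omega_W=2\int_\R(w-t)^{2m-1}\frac{p(t)}{\Delta_y(t)^{2m}}\,dt,\qquad p:=\sum_{n=0}^{2m-1}e_{2m-1-n}\lambda_n.
\end{equation}
If this polynomial in $w$ vanishes, then $\int_\R t^jp\,\Delta_y^{-2m}dt=0$ for all $j<2m$. Since $\deg p<2m$, it follows that $\int_\R|p|^2\Delta_y^{-2m}dt=0$, so all the $\lambda_n$ vanish. The map in the statement is thus injective, and it is bijective by dimension.

Choose the $\lambda_n$ so that $\per(f-W)=0$. By Theorem \ref{thm:exact}, $f-W=\tau g$ with $g$ slice regular. The classical Cauchy formula and \eqref{eq:geom} give a locally uniformly convergent expansion $g=\sum_{n\in\Z}e_ng_n$ with $g_n\in\oo$. Now apply $\tau$ term by term and use \eqref{eq:taue}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:answer}]
Assertion 35 is Theorem \ref{thm:main}(3) for $\mu=1$ and small $R$. If the two periods vanish, Corollary \ref{cor:laurent} on $U(0,R)$ gives the expansion of Assertion 36. It has one polynomial term for each degree $k\geq0$ and one rational term for each degree $-k\leq-3$, any of which may be zero. Conversely, the partial sums of an expansion as in Assertion 36 are rational, so the periods vanish by Theorem \ref{thm:runge}(1). By Corollary \ref{cor:laurent}, the functions $Q_0\lambda_0+Q_1\lambda_1$ realize all pairs of periods.
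\end{proof}

\subsection*{Proofs of Section \ref{sub:mmp}}

\begin{proof}[Proof of Theorem \ref{thm:mmp}]
Let $p$ be a local maximum point of $|f|$. By real analyticity, it suffices to show that $f$ is constant near $p$.

Suppose $p\notin\R$. Use the coordinates $(t,r,I)$ with $r>0$, and let $\nabla^2_\sph$ be the Laplace-Beltrami operator of $\sph$. Put $\Lambda_0:=\partial_t^2+\partial_r^2+2\mu r^{-1}\partial_r$. Differentiating \eqref{eq:vekua} gives $\Lambda_0F_1=0$ and $\Lambda_0F_2=2\mu r^{-2}F_2$. Since $\nabla_\sph^2I=-6I$, the elliptic operator $\Lambda:=\Lambda_0+\frac{\mu}{3r^2}\nabla^2_\sph$ annihilates $f$. Therefore
\[
\Lambda|f|^2=2\Big(|\partial_tf|^2+|\partial_rf|^2+\frac{\mu}{3r^2}|\nabla_\sph f|^2\Big)\geq0.
\]
By Hopf's strong maximum principle, $|f|^2$ is constant near $p$. The displayed identity then shows that $f$ is constant there.

Suppose $p\in\R$. By \eqref{eq:BP} on a small disc, $f(p)$ is the average of $f(p+\varepsilon e^{I\theta})$ with the weight of \eqref{eq:mean}, for each $I\in\sph$ and all small $\varepsilon$. All these values have norm at most $|f(p)|$. By strict convexity of the norm, they equal $f(p)$.
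\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{The range of the parameter}
Theorems \ref{thm:cauchy}, \ref{thm:main} and \ref{thm:mmp} answer \cite[Question 51]{Gh} affirmatively: in the notation used there, they apply to $\mathrm V=(0,-2\mu x_1^{-1},0,0)$ for every $\mu>0$. For $\mu=0$, our formula gives $P_n=e_n$, and the expansions are those of \cite{St,GPS}.

For every $\mu<0$, by contrast, there are continuous solutions that are not real analytic at $0$, and so have no Taylor expansion there. If $-2\mu$ is not an odd integer, take $F_1=0$ and $F_2=\operatorname{sgn}(r)|r|^{-2\mu}$. If it is, take
\[
F(z)=\int_0^1\frac{|s-z|^{-2\mu}}{s-z}\,ds,\qquad\text{for which}\qquad F(t)=\frac{|1-t|^{-2\mu}-|t|^{-2\mu}}{-2\mu}.
\]

\subsection{Other algebras}
Apart from Theorem \ref{thm:mmp}, our proofs treat the components of the stem function separately. The results therefore hold for stem functions with values in any finite-dimensional real alternative $^*$-algebra. In particular they apply to axially monogenic functions on $\R^{n+1}$, $n\geq2$, for which $\mu=\frac{n-1}2$. For odd $n$, each hole of $D^+$ contributes $n-1$ Clifford-valued periods, and these are the only obstruction both to a Fueter-Sce primitive and to rational approximation. For even $n$, Theorem \ref{thm:main} provides the expansions, although no rational solution has a pole on a non-real sphere.

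\end{document}
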